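\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{h_{\mathrm{Liou}}}
\numberwithin{equation}{section}

\title[Liouville entropy along the Ricci flow]{A short proof of the monotonicity of the Liouville entropy along the Ricci flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butt, Erchenko, Humbert and Mitsutani proved that the normalized Ricci flow strictly increases the Liouville entropy of a closed $1/6$-pinched surface of non-constant negative curvature. We give a short proof of their theorem, which also covers $1/9$-pinched metrics. We write the entropy as the minimum of an explicit functional and keep the minimizer fixed while the metric varies. No dynamical object has to be differentiated with respect to the metric.
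\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a metric of negative Gaussian curvature $K_g$ on a closed surface $M$. Its geodesic flow preserves the Liouville probability measure on the unit tangent bundle, and the entropy of this measure is the \emph{Liouville entropy} $\hL(g)$. Manning \cite[Question 3]{Man04} asked whether $\hL$ is monotone under the normalized Ricci flow. Call $g$ \emph{$\alpha$-pinched} if $\min|K_g|\geq\alpha\max|K_g|$. Butt, Erchenko, Humbert and Mitsutani \cite{BEHM} gave a positive answer for $1/6$-pinched metrics. We give a simpler proof, under a slightly weaker hypothesis.

\begin{introthm}\label{thm:main}
Let $(M,g_0)$ be a smooth closed orientable surface whose curvature is negative and not constant, and let $(g_\eps)_{\eps\geq0}$ be its normalized Ricci flow. If $g_0$ is $1/9$-pinched, and in particular if it is $1/6$-pinched, then
\[
\hL(g_s)<\hL(g_t)\qquad\text{whenever } 0\leq s<t .
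\]
\end{introthm}

Here the normalized Ricci flow is the equation
\begin{equation}\label{eq:NRF}
\partial_\eps g_\eps=-2(K_{g_\eps}-\bar K)g_\eps ,
\end{equation}
with $\bar K$ the mean value of the curvature. Hamilton \cite[Theorem 3.3]{Ham} showed that for negatively curved $g_0$ it has a smooth solution for all $\eps\geq0$, which converges smoothly to a metric of constant curvature. The flow fixes the conformal class, the area and $\bar K$. It does not reach its limit in finite time (Lemma~\ref{lem:flow}), so, as in \cite{BEHM}, Theorem~\ref{thm:main} gives strict monotonicity for large times from any initial metric of non-constant negative curvature. We do not settle Manning's question for all times without pinching.

The background to the question is Katok's theorem \cite{Kat} that, among negatively curved metrics of given area, those of constant curvature have the largest Liouville entropy and the smallest topological entropy. Manning \cite{Man04} showed that the topological entropy decreases along \eqref{eq:NRF}. Butt, Erchenko and Humbert \cite{BEH} recently proved monotonicity of the harmonic entropy and of the linear drift.

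\subsection*{A variational formula}
Let $X$ be the generator of the geodesic flow on the unit tangent bundle $SM$, let $m$ be the Liouville measure, and let $u>0$ be the unstable solution of the Riccati equation (see Section~\ref{sec:riccati}). For positive $f\in C^1(SM)$, put
\[
\mathcal F_g(f)=\int_{SM}\left(\frac{(1+Xf)^2}{4f}-K_g f\right)dm .
\]

\begin{introthm}\label{thm:var}
On a smooth closed oriented surface of negative curvature,
\[
\hL(g)=\min\{\mathcal F_g(f)\;:\; f\in C^1(SM),\ f>0\}.
\]
The minimum is attained by $\psi(v)=1/(u(v)+u(-v))$, and this function satisfies
\begin{equation}\label{eq:psi}
1+X\psi=2u\psi .
\end{equation}
\end{introthm}

The idea behind this formula belongs to the theory of Schr\"odinger operators. Along a geodesic, $\psi$ is the diagonal of the Green function of $-d^2/dt^2-K_g$. The role of this diagonal in the first variation of Lyapunov exponents is familiar from Johnson--Moser \cite{JM}. After optimizing over constant multiples of $f$, Theorem~\ref{thm:var} is a one-dimensional version of the variational formulas of Schroeder \cite{Sch} and Rue\ss\ \cite{Rue} for the decay rate of Green functions. A different variational description of the Liouville entropy is due to Hozoori \cite{Hoz}. None of these results is used below, since in our setting the formula is proved by completing a square.

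\subsection*{Strategy of the proof}
The argument of \cite{BEHM} differentiates $\hL$ by the method of Ledrappier--Shu \cite{LS}. It identifies unit tangent bundles through the boundary at infinity and computes the variations of the geodesic spray and of the visual measures, relying on their differentiable dependence on the metric. The result is expressed through integrals over half-orbits, which are then estimated.

We instead use the minimizer $\psi$ for one metric as a test function for nearby metrics. This gives an explicit smooth function of $\eps$ touching $\hL(g_\eps)$ from above, and it is enough to show that this function has positive slope. In particular, we do not need the differentiability of $\hL$, proved by Knieper--Weiss \cite{KW}. The slope is a sum of two terms, which are those of \cite{BEHM} in another form (Remark~\ref{rem:compare}). The first is treated essentially as in that paper. For the second we keep their plan of reducing to a pointwise quadratic form, which in our variables takes two integrations by parts.

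Beyond textbook geometry, the proof uses three classical results, all of which are also needed in \cite{BEHM}: Hamilton's existence theorem, Pesin's entropy formula, and the $C^1$ regularity of $u$. We prove Theorem~\ref{thm:var} in Section~\ref{sec:var} and Theorem~\ref{thm:main} in Section~\ref{sec:mono}.

\section{Preliminaries}

Section~\ref{sec:geom} fixes the notation on $SM$, Section~\ref{sec:riccati} relates the entropy to the Riccati equation, and Section~\ref{sec:flow} contains two standard properties of the Ricci flow. Throughout, we write
\[
k=-K_g>0,\qquad \bar k=-\bar K .
\]

\subsection{Geometry of surfaces}\label{sec:geom}
A reference for this material is \cite[Chapter 3]{PSU}. Take isothermal coordinates $g=e^{2\lambda}(dx^2+dy^2)$, and let $\theta$ be the angle from $\partial_x$ to a unit vector. The geodesic and vertical vector fields on $SM$ are
\begin{equation}\label{eq:coords}
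X=e^{-\lambda}\big(\cos\theta\,\partial_x+\sin\theta\,\partial_y+(\lambda_y\cos\theta-\lambda_x\sin\theta)\,\partial_\theta\big),\qquad V=\partial_\theta ,
\end{equation}
and $m$ is the probability measure proportional to $dA_g\,d\theta$. The horizontal vector field $H$ is defined by the first of the relations
\begin{equation}\label{eq:comm}
[V,X]=H,\qquad [H,V]=X,\qquad [X,H]=-kV .
\end{equation}
All three vector fields preserve $m$. A function $\sigma\in C^\infty(M)$, viewed on $SM$, satisfies $V\sigma=0$ and hence $VH\sigma=-X\sigma$. Its Laplacian is therefore
\begin{equation}\label{eq:lap}
\Delta\sigma=H^2\sigma+X^2\sigma=(H-XV)H\sigma .
\end{equation}

Suppose that $\tilde g=e^{2\rho}g$ has the same area as $g$. We identify the two unit tangent bundles by rescaling vectors, which preserves $(x,y,\theta)$. Replacing $\lambda$ by $\lambda+\rho$ in \eqref{eq:coords} and in $k=e^{-2\lambda}(\lambda_{xx}+\lambda_{yy})$ gives
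\begin{equation}\label{eq:conf}
\tilde X=e^{-\rho}\big(X+(H\rho)V\big),\qquad \tilde k=e^{-2\rho}(k+\Delta\rho),\qquad d\tilde m=e^{2\rho}dm .
\end{equation}

Some of our functions will only belong to the algebra $C_X$ of continuous functions on $SM$ with a continuous derivative along the geodesic flow. Invariance of $m$ gives $\int Xf\,dm=0$ for $f\in C_X$, so we may integrate by parts along $X$ in this algebra. Moreover, if $Y$ is a $C^1$ vector field and both $f$ and $Xf$ are $C^1$, then
\begin{equation}\label{eq:schwarz}
Yf\in C_X\qquad\text{and}\qquad YXf=XYf-[X,Y]f .
\end{equation}
In coordinates where $X=\partial_1$, this is Schwarz's theorem on mixed partial derivatives.

\subsection{The Riccati equation and the Liouville entropy}\label{sec:riccati}
The geodesic flow $\varphi_t$ is Anosov, and its strong unstable bundle is spanned by a vector field
\[
U=H+uV ,
\]
where $u$ is a positive solution of the Riccati equation
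\begin{equation}\label{eq:ric}
Xu=k-u^2 .
\end{equation}
We use the following two facts, valid on every smooth closed surface of negative curvature.
\begin{itemize}
\item The strong unstable bundle is $C^1$ \cite{HP}, that is, $u\in C^1(SM)$.
\item Pesin's entropy formula \cite{Pes} takes the form (see \cite[p.~354]{Man81})
\begin{equation}\label{eq:pesin}
\hL(g)=\int_{SM}u\,dm .
\end{equation}
\end{itemize}
At a maximum or minimum point of $u$ we have $Xu=0$, so \eqref{eq:ric} gives
\begin{equation}\label{eq:bounds}
\min k\leq u^2\leq\max k .
\end{equation}

We also recall why $\hL$ is continuous along smooth families of negatively curved metrics. Let $u_T(v)=z(0)$, where $z'(t)=k(\varphi_tv)-z(t)^2$ and $z(-T)=0$. Along the orbit we have $0\leq z\leq u$ and $(u-z)'=-(u+z)(u-z)$. Hence $0\leq u-u_T\leq (\max u)\,e^{-T\min u}$. By \eqref{eq:pesin} and \eqref{eq:bounds}, $\hL$ is a locally uniform limit of the quantities $\int u_T\,dm$, each of which is continuous along the family.

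\subsection{The normalized Ricci flow}\label{sec:flow}
The first part of the next lemma is Hamilton's. The second is an instance of backward uniqueness for parabolic equations and is needed only for strictness. For completeness we include its proof, which is the usual logarithmic convexity argument (cf.~\cite{AN}).

\begin{lemma}\label{lem:flow}
Let $(g_\eps)_{\eps\geq 0}$ solve \eqref{eq:NRF}, with $g_0$ negatively curved and $\alpha$-pinched. Then every $g_\eps$ is negatively curved and $\alpha$-pinched. If $g_0$ has non-constant curvature, so does every $g_\eps$.
\end{lemma}

\begin{proof}
Put $q=k-\bar k$, and let a dot denote $\partial_\eps$. Then $\dot g=2qg$, and \eqref{eq:conf} gives $\dot q=\Delta q-2kq$. As long as $k>0$, the right side is nonpositive at a spatial maximum of $q$ and nonnegative at a spatial minimum, because $q$ has mean zero. By the maximum principle, $\max k$ does not increase and $\min k$ does not decrease. This proves the first claim.

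As long as $N=\int_Mq^2dA$ is positive, put $\Lambda=N^{-1}\int_M|\nabla q|^2dA$ and $r=\Delta q+\Lambda q$, so that $\int_M rq\,dA=0$. The Dirichlet integral is conformally invariant, and $k,q$ are uniformly bounded. So, for some constant $C$,
\begin{align*}
\dot N&=2\int_M(q\dot q+q^3)\,dA\geq-(2\Lambda+C)N,\\
N\dot\Lambda&=-2\int_Mr(r-2kq)\,dA-2\Lambda\int_Mq^3dA\leq C(1+\Lambda)N ,
\end{align*}
where we used $r(r-2kq)\geq-k^2q^2$. The second inequality bounds $\Lambda$ on bounded time intervals. The first then prevents $N$ from reaching $0$ in finite time.
\end{proof}

\section{A variational formula for the Liouville entropy}\label{sec:var}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $f\in C^1(SM)$ be positive. By \eqref{eq:ric} and an integration by parts, $\int kf\,dm=\int(u^2f-uXf)\,dm$. Together with \eqref{eq:pesin}, this gives
\begin{align*}
\mathcal F_g(f)-\hL(g)&=\int_{SM}\left(\frac{(1+Xf)^2}{4f}-u(1+Xf)+u^2f\right)dm\\
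&=\int_{SM}\frac{(1+Xf-2uf)^2}{4f}\,dm\geq0 .
\end{align*}
It remains to check \eqref{eq:psi}. The flip $v\mapsto-v$ reverses the flow, so $\check u(v)=u(-v)$ satisfies $X\check u=\check u^2-k$. The positive $C^1$ function $\psi=1/(u+\check u)$ therefore satisfies
\[
X\psi=\psi^2(u^2-\check u^2)=\psi(u-\check u)=2u\psi-1. \qedhere
\]
\end{proof}

\section{Monotonicity of the Liouville entropy}\label{sec:mono}

In Section~\ref{sec:conf} we bound the entropy to first order along a conformal deformation. We derive three identities along the geodesic flow in Section~\ref{sec:ident}, and use them in Section~\ref{sec:spec} to find the sign of the first-order term for the Ricci flow. Everything is expressed through the continuous functions
\[
a=Vu,\qquad \eta=\tfrac12U\psi+\psi a .
\]

\subsection{The Liouville entropy under conformal change}\label{sec:conf}

\begin{proposition}\label{prop:conf}
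Let $g_\eps=e^{2\rho_\eps}g$, for $|\eps|$ small, be a smooth family of negatively curved metrics of equal area, with $\rho_0=0$. Put $\sigma=\partial_\eps|_{\eps=0}\,\rho_\eps$. Then
\[
\hL(g_\eps)\leq\hL(g)+\eps D_g(\sigma)+O(\eps^2),\qquad\text{where}\quad D_g(\sigma)=\int_{SM}(u\sigma-2\eta\, H\sigma)\,dm .
\]
\end{proposition}

\begin{proof}
Let $\psi$ be the minimizer for $g$. By Theorem~\ref{thm:var} for $g_\eps$ and by \eqref{eq:conf},
\[
\hL(g_\eps)\leq\mathcal F_{g_\eps}(\psi)=\int_{SM}\left(\frac{\big(e^{\rho_\eps}+X\psi+(H\rho_\eps)V\psi\big)^2}{4\psi}+(k+\Delta\rho_\eps)\psi\right)dm ,
\]
with equality at $\eps=0$. The right side depends on $\eps$ only through $\rho_\eps$, so it is smooth in $\eps$. By \eqref{eq:psi}, its derivative at $0$ is
\[
\int_{SM}\big(u\sigma+u(V\psi)H\sigma+\psi\Delta\sigma\big)\,dm .
\]
The function $X\psi=2u\psi-1$ is $C^1$, so we may use \eqref{eq:lap} and integrate by parts:
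\[
\int_{SM}\psi\Delta\sigma\,dm=-\int_{SM}(H\psi+VX\psi)H\sigma\,dm=-\int_{SM}(H\psi+2uV\psi+2\psi a)H\sigma\,dm .
\]
The total coefficient of $H\sigma$ is thus $-(U\psi+2\psi a)=-2\eta$.
\end{proof}

\subsection{Identities along the geodesic flow}\label{sec:ident}
The first identity below appears, for the stable solution, in the proof of \cite[Lemma 4.8]{BEHM}.

\begin{lemma}\label{lem:ident}
The functions $a$, $Uu$ and $\eta$ belong to $C_X$, and
\[
(X+u)a=-Uu,\qquad (X+3u)Uu=Hk,\qquad (X-u)\eta=-a .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comm} and \eqref{eq:ric}, $[X,U]=-kV+(Xu)V-uH=-uU$. The functions $u$, $Xu$, $\psi$, $X\psi$ are all $C^1$. So \eqref{eq:schwarz} gives the stated regularity, and allows us to use
\[
VX=XV+H,\qquad UX=(X+u)U
\]
on $u$ and $\psi$. Note also that $Vk=0$ and $Uk=Hk$. Applying $V$ to \eqref{eq:ric} gives $Xa+Hu=-2ua$, which is the first identity. Applying $U$ to \eqref{eq:ric} gives $(X+u)Uu=Hk-2u\,Uu$, which is the second. Applying $U$ to \eqref{eq:psi} gives
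\[
(X-u)\big(\tfrac12U\psi\big)=\psi\,Uu ,
\]
while \eqref{eq:psi} and the first identity give
\[
(X-u)(\psi a)=\psi(X+u)a-a=-\psi\,Uu-a .
\]
The sum of these two equations is the third identity.
\end{proof}

\begin{remark}\label{rem:compare}
This comparison is not used in the proof. Since $\hL(g_\eps)$ is in fact differentiable \cite{KW}, Proposition~\ref{prop:conf} shows that its derivative at $0$ is $D_g(\sigma)$. The half-orbit integral of $\sigma$ in \cite{BEHM}, composed with the flip, is a solution $I\in C_X$ of $(X+u)I=-H\sigma$. The third identity gives $-\int\eta\,H\sigma\,dm=\int aI\,dm$. As the stable Riccati solution is $-\check u$, we recover the derivative formula \cite[(1.3)]{BEHM}.
\end{remark}

\subsection{The direction of the normalized Ricci flow}\label{sec:spec}
The flow \eqref{eq:NRF} corresponds to $\sigma=k-\bar k$.

\begin{proposition}\label{prop:sign}
Let $g$ be negatively curved and write $h=\hL(g)$. Then
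\begin{equation}\label{eq:final}
D_g(k-\bar k)=\int_{SM}(u-h)^2(u+h)\,dm+2\int_{SM}\big(3ua^2-2(k+u^2)a\eta+4ku\eta^2\big)\,dm .
\end{equation}
If $g$ is $1/9$-pinched and $k$ is not constant, then $D_g(k-\bar k)>0$.
\end{proposition}

\begin{proof}
We treat the term $\int u\sigma\,dm$ following \cite[Lemma 4.10]{BEHM}. Integrating \eqref{eq:ric} against $1$ and against $u$ gives $\bar k=\int u^2dm$ and $\int uk\,dm=\int u^3dm$. Since $\int(u-h)\,dm=0$,
\[
\int_{SM}u(k-\bar k)\,dm=\int_{SM}u^2(u-h)\,dm=\int_{SM}(u^2-h^2)(u-h)\,dm .
\]
This is the first integral in \eqref{eq:final}.

For the other term, put $b=u\eta$. By \eqref{eq:ric} and Lemma~\ref{lem:ident},
\[
Xb=k\eta-ua,\qquad 3u\eta-X\eta=a+2b,\qquad -Hk=(X+3u)(X+u)a .
\]
One integration by parts now gives
\[
-\int_{SM}\eta\,Hk\,dm=\int_{SM}(a+2b)(Xa+ua)\,dm .
\]
Since $(a+2b)Xa=X\big(\tfrac12a^2+2ab-2b^2\big)+(4b-2a)Xb$, the last integrand may be replaced by
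\[
(4b-2a)(k\eta-ua)+(a+2b)ua=3ua^2-2(k+u^2)a\eta+4ku\eta^2 .
\]
This proves \eqref{eq:final}.

The last expression is a nonnegative quadratic form in $(a,\eta)$ wherever $(k+u^2)^2\leq12ku^2$, that is, wherever
\[
\frac{k}{u^2}+\frac{u^2}{k}\leq10 .
\]
If $g$ is $1/9$-pinched, then $1/9\leq k/u^2\leq9$ by \eqref{eq:bounds}, so this holds everywhere. Finally, the first integral in \eqref{eq:final} is positive unless $u$ is constant, in which case $k=u^2$ is constant too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $h(\tau)=\hL(g_\tau)$ and fix $\tau>0$. By Lemma~\ref{lem:flow}, the metric $g_\tau$ is $1/9$-pinched and has non-constant negative curvature. Propositions~\ref{prop:conf} and~\ref{prop:sign}, applied to the family $\eps\mapsto g_{\tau+\eps}$, give a number $D>0$ such that
\[
h(\tau+\eps)\leq h(\tau)+\eps D+O(\eps^2).
\]
Hence $h(\tau+\eps)<h(\tau)$ for all negative $\eps$ close enough to $0$.

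Now let $0\leq s<t$. The function $h$ is continuous (Section~\ref{sec:riccati}), so it attains a minimum on $[s,t]$. By the previous paragraph, no $\tau\in(s,t]$ is a minimum point. Thus $s$ is the only minimum point, and $h(s)<h(t)$.
\end{proof}

\begin{thebibliography}{BEHM25}

\bibitem[AN67]{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[BEH26]{BEH} K.~Butt, A.~Erchenko and T.~Humbert, \emph{Variations of the harmonic entropy and linear drift on negatively curved surfaces}, arXiv:2610.36354.

\bibitem[BEHM25]{BEHM} K.~Butt, A.~Erchenko, T.~Humbert and D.~Mitsutani, \emph{Monotonicity of the Liouville entropy along the Ricci flow on surfaces}, arXiv:2504.07290.

\bibitem[Ham88]{Ham} R.~S.~Hamilton, \emph{The Ricci flow on surfaces}, Mathematics and general relativity, Contemp. Math. \textbf{71}, Amer. Math. Soc., 1988, 237--262.

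\bibitem[HP75]{HP} M.~W.~Hirsch and C.~C.~Pugh, \emph{Smoothness of horocycle foliations}, J. Differential Geom. \textbf{10} (1975), 225--238.

\bibitem[Hoz23]{Hoz} S.~Hozoori, \emph{Anosov contact metrics, Dirichlet optimization and entropy}, arXiv:2311.15397.

\bibitem[JM82]{JM} R.~Johnson and J.~Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

\bibitem[Kat82]{Kat} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 339--365.

\bibitem[KW89]{KW} G.~Knieper and H.~Weiss, \emph{Regularity of measure theoretic entropy for geodesic flows of negative curvature: I}, Invent. Math. \textbf{95} (1989), 579--589.

\bibitem[LS17]{LS} F.~Ledrappier and L.~Shu, \emph{Differentiating the stochastic entropy for compact negatively curved spaces under conformal changes}, Ann. Inst. Fourier \textbf{67} (2017), 1115--1183.

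\bibitem[Man81]{Man81} A.~Manning, \emph{Curvature bounds for the entropy of the geodesic flow on a surface}, J. London Math. Soc. (2) \textbf{24} (1981), 351--357.

\bibitem[Man04]{Man04} A.~Manning, \emph{The volume entropy of a surface decreases along the Ricci flow}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 171--176.

\bibitem[PSU23]{PSU} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric inverse problems, with emphasis on two dimensions}, Cambridge University Press, 2023.

\bibitem[Pes77]{Pes} Ya.~B.~Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys \textbf{32} (1977), no.~4, 55--114.

\bibitem[Rue13]{Rue} J.~Rue\ss, \emph{A variational formula for the Lyapunov exponent of Brownian motion in stationary ergodic potential}, arXiv:1308.4351.

\bibitem[Sch88]{Sch} C.~Schroeder, \emph{Green's functions for the Schr\"odinger operator with periodic potential}, J. Funct. Anal. \textbf{77} (1988), 60--87.

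\end{thebibliography}

\end{document}
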